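\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\UH}{U_H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}
\DeclareMathOperator{\Alt}{A}
\DeclareMathOperator{\GammaL}{\Gamma L}
\DeclareMathOperator{\GammaSp}{\Gamma Sp}
\DeclareMathOperator{\PGammaL}{P\Gamma L}
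\DeclareMathOperator{\PGammaU}{P\Gamma U}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}

\title[Triangle complexes of linear spaces]{A short proof of the classification of triangle complexes of linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The triangle complex of a linear space is a rank three geometry that carries a triality by construction. Delaby, Leemans and Tranchida determined the finite linear spaces for which this geometry is firm, residually connected and flag-transitive, and decided when it has dualities. We give a short proof of their theorem that quotes no classification of linear spaces and needs no computer. Its only deep input is the list of finite $2$-transitive groups, which also underlies the earlier work. On the way, we reprove the classification of the groups acting transitively on the triangles of a finite linear space, with a correction for affine planes.
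\end{abstract}

\maketitle

\section{Introduction}

The elements of an incidence geometry come in several types, and a symmetry of the geometry may permute these types. Dualities swap two types and are familiar from projective planes. Trialities rotate three types and are much harder to come by.

The classical triality lives on the hyperbolic quadric in projective $7$-space and was studied by Tits~\cite{Tits}. More recently, geometries having trialities but no dualities have attracted attention; see \cite{DLT} for the history and \cite{Delaby} for later examples. In \cite{DLT}, Delaby, Leemans and Tranchida attach to every linear space $\Gamma$ a rank three geometry $\Delta(\Gamma)$ with a triality, its \emph{triangle complex}. The chambers of $\Delta(\Gamma)$ correspond to the \emph{triangles} of $\Gamma$, that is, to the ordered triples of non-collinear points. Writing $T(\Gamma)$ for the set of triangles, one is thus led to the following result.

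\begin{theorem}\label{transitive}
Let $\Gamma$ be a finite linear space. A group $G\le\Aut(\Gamma)$ is transitive on $T(\Gamma)$ if and only if $(\Gamma,G)$ is one of the following pairs.
\begin{enumerate}
\item $\Gamma=\PG(n,q)$ with $n\ge2$, and $\PSL(n+1,q)\le G\le\PGammaL(n+1,q)$.
\item $\Gamma=\PG(3,2)$ and $G\cong\Alt_7$.
\item $\Gamma=\AG(n,q)$ with $n\ge2$, $q\ge3$, and $G=\F_q^n\rtimes G_0$ with $\SL(n,q)\le G_0\le\GammaL(n,q)$. If $n=2$, the subgroup $G_0/\SL(2,q)$ of $\GammaL(1,q)$ is moreover transitive on $\F_q^*$.
\item $\Gamma$ is the hermitian unital $\UH(4)$ and $G=\PGammaU(3,4)$.
\item All lines of $\Gamma$ have two points and $G$ is $3$-transitive.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{DLT}, up to the corrections explained in Remark~\ref{correction}. (Our references to \cite{DLT} are to its arXiv version.) It is a step towards the main theorem of that article, \cite[Theorem 1.2]{DLT}.

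\begin{theorem}\label{classification}
The triangle complex of a finite linear space $\Gamma$ is firm, residually connected and flag-transitive precisely when $\Gamma$ is
\begin{enumerate}
\item $\PG(2,q)$ with $q\ge2$, or
\item $\AG(2,q)$ with $q\ge3$, or
\item $\UH(q)$ with $q\in\{2,4\}$.
\end{enumerate}
For these spaces, $\Delta(\Gamma)$ has a duality exactly when $\Gamma$ has one, namely in case $(1)$.
\end{theorem}

The proof in \cite{DLT} quotes the classification of locally $2$-transitive linear spaces~\cite{BDL}, which rests on those of flag-transitive linear spaces~\cite{BDDKLS} and of $2$-transitive groups. Residual connectedness is then obtained by constructing paths case by case for the planes, and by computer for $\UH(4)$. The closest other work is that of Kantor~\cite{Kantor}. Starting from the list of $2$-transitive groups, he determined all $2$-transitive linear spaces, and then the geometric lattices with a group transitive on ordered bases. In rank three, this already gives the spaces of Theorem~\ref{transitive}. Both routes first solve a harder problem, whose solutions include Ree unitals and non-Desarguesian planes, and discard the extra solutions afterwards.

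Here we prove both theorems directly. Three observations keep the proof short.
\begin{itemize}
\item If $G$ is transitive on triangles and lines have at least three points, then the stabilizer of two points has an orbit containing more than half of all points, and the line through the two points is the complement of this orbit. So the group determines the linear space, and each family of $2$-transitive groups is settled in a few lines.
\item To recover an automorphism of $\Gamma$ from one of $\Delta(\Gamma)$, it is enough to follow the points. One gets a permutation of the points for each type, and the three permutations agree simply because the vertices of a triangle are distinct.
\item For the planes and for $\UH(4)$, every connected component of a rank two residue contains more than half of that residue. Hence there is only one component.
\end{itemize}

Our one deep input is the list of finite $2$-transitive groups (Theorem~\ref{list}). Like the earlier proofs, ours therefore depends on the classification of finite simple groups. From \cite{DLT} we keep the reduction to triangles, the counts of Lemma~\ref{count}, the duality in Proposition~\ref{duality}(1) and the obstruction in dimension at least three, all of which are proved again below. Viewing a line as a union of orbits of a two-point stabilizer is a standard technique, used in \cite{Kantor} and, for Steiner $3$-designs, in \cite{Huber}. A detailed study of the orbits of $2$-transitive groups on triples, which we shall not need, is made in \cite{Zhang}.

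Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:triangle} describes the chambers, automorphisms and dualities of $\Delta(\Gamma)$. Theorem~\ref{transitive} is proved in Section~\ref{sec:linear} and Theorem~\ref{classification} in Section~\ref{sec:rc}. A few remarks are collected in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

An \emph{incidence system} over a set $I$ of types can be viewed as a graph whose vertices, called \emph{elements}, each have a type in $I$, and in which adjacent (or \emph{incident}) elements have different types. A \emph{flag} is a clique, and a \emph{chamber} is a flag in which every type occurs. The system is a \emph{geometry} if every flag lies in a chamber. A geometry is \emph{firm} (\emph{thick}) if every non-maximal flag lies in at least two (three) chambers. The \emph{residue} of an element is the subgraph induced on its neighbours. A geometry with three types is \emph{residually connected} if it is connected and so is the residue of each element.

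A \emph{correlation} is an automorphism of the graph that induces a permutation of the types. The correlations fixing all types are the \emph{automorphisms} of the geometry, which is \emph{flag-transitive} if they permute the chambers transitively. A \emph{duality} is a correlation of order two inducing a transposition, and a \emph{triality} is one of order three inducing a $3$-cycle.

A \emph{linear space} $\Gamma$ consists of a set $\cP$ of points and of at least two subsets of $\cP$ called lines, each of size at least two, such that any two distinct points $x,y$ lie on a unique line $[x,y]$. It is a geometry with two types, and no line contains all points. Throughout, $\Gamma$ is a linear space with a finite number $v$ of points.

Suppose that all lines have $k$ points. Then each point lies on $r=(v-1)/(k-1)$ lines. Joining a point to the points of a line missing it shows that $r\ge k$. We record that
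\begin{equation}\label{parameters}
r\ge k,\qquad v>k(k-1),\qquad v-k=(r-1)(k-1).
\end{equation}

For $t\in\F_{q^2}$ write $\bar t=t^q$, and let $h$ be the standard hermitian form on $\F_{q^2}^3$, linear in the first variable. The points of the \emph{hermitian unital} $\UH(q)$ are the isotropic points of $\PG(2,q^2)$. Its lines are cut out by the projective lines containing at least two of them. It has $v=q^3+1$ and $k=q+1$; in particular $\UH(2)$ is the affine plane $\AG(2,3)$. There is no totally isotropic $2$-space, so $h(a,b)\ne0$ for distinct points $\langle a\rangle,\langle b\rangle$ of $\UH(q)$. A triangle of $\UH(q)$ is given by a basis of isotropic vectors, whose Gram matrix is nonsingular.

\section{The triangle complex of a linear space}\label{sec:triangle}

In this section we recall the construction and translate its symmetries into properties of $\Gamma$. The types $1,2,3$ are read modulo $3$.

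\begin{construction}[\cite{DLT}]\label{construct}
The elements of type $i$ of $\Delta(\Gamma)$ are the triples $(x,L,i)$, where $x$ is a point on the line $L$. The elements $(x,L,i)$ and $(y,M,i+1)$ are incident when $L\cap M=\{x\}$ and $x\neq y$.
\end{construction}

Since $x\in L$ and $y\in M$, incidence is also expressed by either side of the equivalence
\begin{equation}\label{incidence}
\bigl(x\in M,\ x\ne y,\ L\ne M\bigr)\quad\Longleftrightarrow\quad\bigl(y\notin L,\ M=[x,y]\bigr).
\end{equation}
The map $\tau\colon(x,L,i)\mapsto(x,L,i+1)$ is a triality.

\begin{lemma}\label{chambers}
Sending $(x_1,x_2,x_3)$ to $\{(x_i,[x_{i-1},x_i],i): i=1,2,3\}$ is a bijection from $T(\Gamma)$ to the set of chambers of $\Delta(\Gamma)$. The system $\Delta(\Gamma)$ is a geometry, and it is firm if and only if all lines have at least three points. If it is flag-transitive, all lines have the same size.
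\end{lemma}

\begin{proof}
By \eqref{incidence}, three elements $(x_i,L_i,i)$ form a chamber exactly when $L_i=[x_{i-1},x_i]$ and $x_{i+1}\notin L_i$ for all $i$. This gives the bijection. Every element $(x,L,i)$ lies in a flag $\{(x,L,i),(y,[x,y],i+1)\}$ with $y\notin L$, and every flag of size two has this form. The chambers containing this flag correspond to the choices of $x_{i-1}\in L\setminus\{x\}$, so there are $|L|-1$ of them. The remaining assertions follow.
\end{proof}

For the rest of the section, all lines of $\Gamma$ have $k\ge3$ points. The next two counts come from the proof of \cite[Lemma 3.6]{DLT}.

\begin{lemma}\label{count}
Consider distinct elements $(x,L,i)$ and $(x',L',i)$.
\begin{enumerate}
\item If $x=x'$, they have $(r-2)(k-1)\ge k-1$ common neighbours of type $i+1$. If $x\ne x'$, they have at most $k-2$.
\item If $L=L'$, they have $(k-2)(r-1)\ge k-1$ common neighbours of type $i-1$.
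\end{enumerate}
\end{lemma}

\begin{proof}
A common neighbour $(y,M,i+1)$ is given by a line $M\ne L,L'$ containing $x$ and $x'$, and a point $y\in M\setminus\{x,x'\}$. If $L=L'$, a common neighbour $(z,N,i-1)$ is given by a point $z\in L\setminus\{x,x'\}$ and a line $N\ne L$ through $z$. The inequalities hold because $r\ge k\ge3$.
\end{proof}

\begin{proposition}\label{criterion}
The geometry $\Delta(\Gamma)$ is flag-transitive if and only if $\Aut(\Gamma)$ is transitive on $T(\Gamma)$.
\end{proposition}

\begin{proof}
An automorphism of $\Gamma$ induces one of $\Delta(\Gamma)$, compatibly with the bijection of Lemma~\ref{chambers}. It suffices to show that every automorphism $\phi$ of $\Delta(\Gamma)$ arises in this way.

By Lemma~\ref{count}(1), two elements of type $i$ have the same point exactly when they have at least $k-1$ common neighbours of type $i+1$. Hence there are permutations $f_1,f_2,f_3$ of $\cP$ such that the point of $\phi(x,L,i)$ is always $f_i(x)$. As $\phi$ maps chambers to chambers, $(f_1(x_1),f_2(x_2),f_3(x_3))$ is a triangle whenever $(x_1,x_2,x_3)$ is. Any two distinct points lie in a triangle, so $x\ne y$ implies $f_i(x)\ne f_{i+1}(y)$. Since $f_{i+1}$ is onto, this forces $f_i(x)=f_{i+1}(x)$.

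Thus $f_1=f_2=f_3$. This permutation permutes the finite set $T(\Gamma)$, hence also the collinear triples, and so is an automorphism of $\Gamma$. It acts on the chambers as $\phi$ does, and therefore induces $\phi$.
\end{proof}

\begin{proposition}\label{duality}
\begin{enumerate}
\item If $\Gamma$ has a duality, so has $\Delta(\Gamma)$.
\item If $\Delta(\Gamma)$ has a duality, then $r=k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\alpha$ be a duality of $\Gamma$. The involution $(x,L,i)\mapsto(\alpha(L),\alpha(x),-i)$ swaps the types $1$ and $2$. It preserves incidence, because the left side of \eqref{incidence} is equivalent to $\alpha(M)\in\alpha(x)$, $\alpha(M)\ne\alpha(L)$, $\alpha(y)\ne\alpha(x)$.

(2) After conjugation by a power of $\tau$, the duality swaps the types $2$ and $3$. Take two elements of type $1$ with the same line. By Lemma~\ref{count}(2), their images have $(k-2)(r-1)\ge k-1$ common neighbours of type $2$. Lemma~\ref{count}(1) now gives $(k-2)(r-1)=(r-2)(k-1)$, that is, $r=k$.
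\end{proof}

\section{Linear spaces with a group transitive on triangles}\label{sec:linear}

This section is devoted to Theorem~\ref{transitive}. We begin with the examples. The scalar $\delta$ used below for the unital is a normalization of the classical hermitian triple product $h(a,b)h(b,c)h(c,a)$, which appears for instance in Taylor's work on two-graphs~\cite{TaylorGraphs}.

\begin{lemma}\label{examples}
In cases $(1)$, $(2)$, $(4)$ and $(5)$ of Theorem~\ref{transitive}, the group $G$ is transitive on $T(\Gamma)$. If $n,q\ge2$ and $\SL(n,q)\le G_0\le\GammaL(n,q)$, then $\F_q^n\rtimes G_0$ is transitive on the triangles of $\AG(n,q)$ if and only if either $n\ge3$, or $n=2$ and $G_0/\SL(2,q)$ is transitive on $\F_q^*$.
\end{lemma}

\begin{proof}
Case (5) is clear. Case (1) holds because $\SL(n+1,q)$ maps any basis to any other, up to rescaling one vector.

In the affine case, we need $G_0$ to be transitive on ordered pairs of independent vectors. For $n\ge3$, the group $\SL(n,q)$ already is. For $n=2$, the orbits of $\SL(2,q)$ on these pairs are the fibres of the determinant, and $G_0$ permutes them as $G_0/\SL(2,q)\le\GammaL(1,q)$ permutes $\F_q^*$.

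In case (2), a non-trivial element of $\GL(4,2)$ fixing a triangle fixes a hyperplane pointwise. It is therefore one of the $15\cdot7=105$ transvections, so it is an involution with at most $105$ conjugates. Under $\GL(4,2)\cong\Alt_8$, the group $G$ is a point stabilizer. Its involutions are double transpositions, which have $210$ conjugates. Hence $G$ acts freely on the $15\cdot14\cdot12=|G|$ triangles, and so transitively.

In case (4), represent a triangle by a basis $(a,b,c)$, scaled so that $h(a,b)=h(b,c)=1$, and put $\delta=h(c,a)$. The Gram determinant is $\delta+\bar\delta\ne0$, so $\delta\notin\F_4$. Passing to $(\lambda a,\bar\lambda^{-1}b,\lambda c)$ keeps the normalization and multiplies $\delta$ by $\lambda\bar\lambda$, which is an arbitrary element of $\F_4^*$. As $\F_{16}^*$ is the direct product of $\F_4^*$ and a group of order five, we may assume that $\delta$ has order five. Squaring all coordinates replaces $\delta$ by $\delta^2$, and squaring permutes the four elements of order five cyclically. Finally, two bases with the same $\delta$ have the same Gram matrix, so an isometry maps one to the other.
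\end{proof}

All that we need for the converse is contained in the next lemma.

\begin{lemma}\label{orbit}
Let $G\le\Aut(\Gamma)$ be transitive on $T(\Gamma)$. Then $G$ is $2$-transitive on $\cP$, so all lines have the same size $k$. Suppose that $k\ge3$. Let $x\ne y$ be points, and put $L=[x,y]$ and $H=G_{x,y}$. Then:
\begin{enumerate}
\item $G_x$ is imprimitive on $\cP\setminus\{x\}$;
\item $\cP\setminus L$ is an orbit of $H$, so $v-k$ divides $|H|$, and $v-k>v/2$;
\item every $H$-invariant set of at most $v/2$ points is contained in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangles starting with $x,y$ are the triples $(x,y,z)$ with $z\notin L$. Hence $G$ is $2$-transitive and $\cP\setminus L$ is an $H$-orbit. By \eqref{parameters}, $v>k(k-1)\ge2k$, which gives (2). An invariant set of at most $v/2$ points cannot contain this orbit, so it misses it, which gives (3). The lines through $x$, with $x$ removed, are the blocks required in (1).
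\end{proof}

We now recall the finite $2$-transitive groups. The list can be found in \cite{Kantor}, \cite[Chapter 7]{Cameron} or \cite[Section 2]{Huber}, and its affine part, due to Huppert and Hering, also in \cite[Appendix 1]{Liebeck}. We write $q=p^e$ with $p$ prime.

\begin{theorem}\label{list}
Let $G$ be a $2$-transitive group of finite degree $v$. Either $G$ is almost simple and
\begin{enumerate}
\item[(a)] its socle is $\Alt_v$ $(v\ge5)$, $\mathrm M_v$ $(v=11,12,22,23,24)$, $\mathrm M_{11}$ $(v=12)$, $\Symp(2m,2)$ $(m\ge3$, $v=2^{2m-1}\pm2^{m-1})$, $\PSL(2,11)$ $(v=11)$, $\mathrm{HS}$ $(v=176)$ or $\mathrm{Co}_3$ $(v=276)$; or
\item[(b)] $\Sz(q)\trianglelefteq G$ with $v=q^2+1$, or $\Ree(q)\trianglelefteq G$ with $v=q^3+1$ (including $\Ree(3)\cong\PGammaL(2,8)$), and $|G|$ divides $v(v-1)(q-1)e$; or
\item[(c)] $\PSL(2,q)\le G\le\PGammaL(2,q)$, acting on the projective line; or
\item[(d)] $\PSL(n+1,q)\le G\le\PGammaL(n+1,q)$ with $n\ge2$, or $G=\Alt_7<\PSL(4,2)$, acting on the points of the projective space; or
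\item[(e)] $\PSU(3,q)\le G\le\PGammaU(3,q)$ with $q\ge3$, acting on the points of $\UH(q)$;
\end{enumerate}
or $G=V\rtimes G_0$ acts on a vector space $V$ of order $v=p^d$, with $G_0\le\GL(d,p)$, and
\begin{enumerate}
\item[(f)] $G_0\le\GammaL(1,v)$; or
\item[(g)] $\SL(n,q)\le G_0\le\GammaL(n,q)$ with $n\ge2$ and $v=q^n$; or
\item[(h)] $G_0\le\GammaSp(2m,q)$ with $m\ge2$ and $v=q^{2m}$, where $G_0$ contains $\Symp(2m,q)'$ or, for $m=3$ and $q$ even, $\mathrm G_2(q)'$; or
\item[(i)] $v=p^2$ and $G_0$ is one of finitely many proper subgroups of $\GL(2,p)$; or
\item[(j)] $v=3^4$ and $G_0$ lies in the normalizer of $\SL(2,5)$ or of an extraspecial group $2^{1+4}$, or $v=3^6$ and $G_0=\SL(2,13)$; in these cases $|G_0|\le 2^5\cdot5!=3840$; or
\item[(k)] $v=16$ and $G_0=\Alt_7$.
\end{enumerate}
\end{theorem}

We also use the standard fact that in cases (a) and (k), the stabilizer of a point is primitive on the other points. Indeed, the alternating groups, the Mathieu groups and the group in (k) are $3$-transitive. In $\Symp(2m,2)$, the stabilizer is $\mathrm O^\pm(2m,2)$ in its primitive action on singular points \cite[Chapter 11]{TaylorBook}. In the last three groups of (a), it is $\Alt_5$, $\PSU(3,5){:}2$ and $\mathrm{McL}{:}2$, acting primitively with degrees $10$, $175$ and $275$ \cite{Atlas}.

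\begin{proof}[Proof of Theorem~\ref{transitive}]
By Lemma~\ref{examples}, all the listed groups are transitive on triangles. Conversely, let $G$ be transitive on $T(\Gamma)$ and use the notation of Lemma~\ref{orbit}. If $k=2$, we are in case (5). So let $k\ge3$. We run through Theorem~\ref{list}, recalling that $|H|=|G|/(v(v-1))$.

(a), (k) These contradict Lemma~\ref{orbit}(1).

(b), (f), (i) Here $|H|$ is at most $(q-1)e$, $d$ and $(p^2-p)/2$ respectively. Since $e\le q/2$ and $d\le v/2$, we get $|H|\le v/2$, against Lemma~\ref{orbit}(2).

(j) Here $|H|\le3840/80=48$, whereas $v>k(k-1)$ gives $v-k\ge72$. This again contradicts Lemma~\ref{orbit}(2).

(c) The $H$-orbit of a third point of $L$ has at least $(q-1)/2$ points. So $k\ge(q+3)/2>v/2$, against Lemma~\ref{orbit}(2).

(h) Take $x=0$. The hyperplane $y^\perp$ is $H$-invariant and has $v/q$ points, so it lies in $L$ by Lemma~\ref{orbit}(3). Then $k\ge v/q>q$, whence $k(k-1)\ge v$, against \eqref{parameters}.

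In the remaining cases (d), (g) and (e), the group $G$ preserves a linear space $\Gamma'=\PG(n,q)$, $\AG(n,q)$ or $\UH(q)$ on $\cP$. The line $L'$ of $\Gamma'$ through $x$ and $y$ is $H$-invariant and has at most $v/2$ points, so $L'\subseteq L$ by Lemma~\ref{orbit}(3). Once we know that $L'=L$, the $2$-transitivity of $G$ gives $\Gamma=\Gamma'$.

(d) By Lemma~\ref{examples}, $H$ is transitive on $\cP\setminus L'$. As $L\neq\cP$ is $H$-invariant, $L=L'$. We obtain cases (1) and (2).

(g) If $n\ge3$, then $L=L'$ as in (d). If $n=2$, then $k(k-1)<q^2$ gives $k\le q$, so again $L=L'$. In particular $q=k\ge3$, and Lemma~\ref{examples} shows that we are in case (3).

(e) The number $k-1$ divides $v-1=q^3$. It also divides $v-k$, hence $|H|$, hence the order $2e(q^2-1)$ of a two-point stabilizer in $\PGammaU(3,q)$. So $k-1$ divides $2e$. As $L'\subseteq L$, we get
\[
3\le p^e\le k-1\le2e,
\]
which forces $q=4$ and $k=5$. Thus $L=L'$. Moreover $|H|\ge v-k=60=2e(q^2-1)$, so $G=\PGammaU(3,4)$. This is case (4).
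\end{proof}

\begin{remark}\label{correction}
For affine planes, \cite[Theorem 1.1]{DLT} requires $\GL(2,q)\le G_0$. This is sufficient but not necessary. Indeed, the maps $t\mapsto at$ with $a\in\F_9^*$ a square and $t\mapsto at^3$ with $a$ a non-square form a subgroup of $\GammaL(1,9)$, familiar from the nearfield of order nine. It is transitive on $\F_9^*$, and its preimage in $\GammaL(2,9)$ does not contain $\GL(2,9)$.

The pair $(\UH(2),\PGammaU(3,2))$, listed separately in \cite{DLT}, is our $(\AG(2,3),\AGL(2,3))$. In case (5) we have not reprinted the classical list of $3$-transitive groups \cite[Chapter 7]{Cameron}. From the list printed in \cite{DLT}, one should remove $\Alt_3$, $\Alt_4$ and $\Alt_7$ of degree $15$, whose orders are too small. None of this affects Theorem~\ref{classification}.
\end{remark}

\section{Residual connectedness}\label{sec:rc}

It remains to decide which of these spaces have a residually connected triangle complex. For a point $x$ on a line $L$, call a line a \emph{transversal} if it meets $L$ in a single point, different from $x$. Let $R(x,L)$ be the incidence graph between the $v-k$ points off $L$ and the transversals. Each vertex of this bipartite graph has degree $k-1$.

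\begin{lemma}\label{residue}
Suppose that all lines have $k\ge3$ points. Then $\Delta(\Gamma)$ is connected, and the residue of $(x,L,i)$ is isomorphic to $R(x,L)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{count}, two elements of type $1$ sharing their point or their line have a common neighbour. For $x\ne y$, we can thus go from $(x,L,1)$ to $(y,M,1)$ by way of $(x,[x,y],1)$ and $(y,[x,y],1)$. Every element lies in a chamber, so $\Delta(\Gamma)$ is connected.

By \eqref{incidence}, the neighbours of $(x,L,i)$ are the elements $(y,[x,y],i+1)$ with $y\notin L$, and the elements $(z,N,i-1)$ with $N$ a transversal meeting $L$ in $z$. Here $y\ne z$ and $[x,y]\ne N$, so these two elements are incident exactly when $y\in N$.
\end{proof}

\begin{proposition}\label{planes}
Let $\Gamma$ be $\PG(n,q)$, or $\AG(n,q)$ with $q\ge3$. Then $R(x,L)$ is connected if and only if $n=2$.
\end{proposition}

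\begin{proof}
Each vertex of $R(x,L)$ spans a plane with $L$, and adjacent vertices span the same plane. So the graph is disconnected if $n\ge3$.

Let $n=2$. Any component contains a transversal $N$. As $k\ge3$, we can choose $z\in L\setminus\{x\}$ not on $N$. The $k-1$ lines joining $z$ to the points of $N\setminus L$ are transversals in the same component, and they are disjoint off $L$. Hence the component contains at least $(k-1)^2$ points. Since $r\le k+1$, the graph has only $(r-1)(k-1)\le k(k-1)<2(k-1)^2$ points, so there is no room for a second component.
\end{proof}

For the unital we use O'Nan's observation~\cite{ONan} that no line meets the three sides of a triangle away from its vertices. We include the short argument.

\begin{proposition}\label{unital}
If $\Gamma=\UH(4)$, then $R(x,L)$ is connected.
\end{proposition}

\begin{proof}
The graph has no $4$-cycle, because two points lie on only one line. A $6$-cycle would give a triangle $(\langle a_1\rangle,\langle a_2\rangle,\langle a_3\rangle)$ with no vertex on $L$, whose three sides meet $L$ in points of the unital. Let $\ell$ be a linear form defining the projective line that carries $L$, and scale the $a_i$ so that $\ell(a_i)=1$. The three intersection points are then the $\langle a_i-a_j\rangle$. They are isotropic, so $h(a_i,a_j)=-h(a_j,a_i)$. The Gram matrix of the basis $(a_1,a_2,a_3)$ is thus alternating of odd size, hence singular, a contradiction.

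So $R(x,L)$ is $4$-regular of girth at least $8$. A transversal therefore has $4$ points at distance one and $4\cdot3\cdot3=36$ points at distance three. Every component contains at least $40$ of the $60$ points off $L$, and the graph is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
By Lemma~\ref{chambers} and Proposition~\ref{criterion}, $\Delta(\Gamma)$ is firm and flag-transitive exactly when all lines have the same size $k\ge3$ and $\Aut(\Gamma)$ is transitive on $T(\Gamma)$. By Theorem~\ref{transitive}, this means that $\Gamma$ is $\PG(n,q)$, $\AG(n,q)$ with $q\ge3$, or $\UH(4)$. By Lemma~\ref{residue} and Propositions~\ref{planes} and~\ref{unital}, residual connectedness holds precisely for the planes and for $\UH(4)$. As $\UH(2)\cong\AG(2,3)$, this is the stated list.

The plane $\PG(2,q)$ has a polarity, so its triangle complex has a duality by Proposition~\ref{duality}(1). For $\AG(2,q)$ and $\UH(4)$, the pair $(k,r)$ is $(q,q+1)$ and $(5,16)$ respectively. So $\Delta(\Gamma)$ has no duality by Proposition~\ref{duality}(2), and $\Gamma$ has none by Proposition~\ref{duality}(1).
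\end{proof}

We also recover the infinite family found in \cite{DLT}.

\begin{corollary}
For every prime power $q\ge4$, the geometry $\Delta(\AG(2,q))$ is thick, residually connected and flag-transitive. It has a triality and no duality.
\end{corollary}

\begin{proof}
By the proof of Lemma~\ref{chambers}, each flag of size two lies in $q-1\ge3$ chambers. The map $\tau$ is a triality, and the rest is part of Theorem~\ref{classification}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{list} was used only to show that the list of examples is complete. That the listed spaces have the required properties, and the statement on dualities, were proved by counting and linear algebra. No step relies on the classification of flag-transitive linear spaces, so the case recently found to be missing from that classification~\cite{Liang} has no effect on the two theorems.

We do not know whether the classification of finite simple groups can be avoided altogether in Theorem~\ref{classification}. The natural starting point for such a proof is the long orbit of Lemma~\ref{orbit}, together with the connectedness of the graphs $R(x,L)$, which played no role in Section~\ref{sec:linear}.

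\begin{thebibliography}{99}

\bibitem{BDL} F.~Buekenhout, P.-O.~Dehaye and D.~Leemans. RWPRI and $(2T)_1$ flag-transitive linear spaces. \emph{Beitr\"age Algebra Geom.}, 44:25--46, 2003.

\bibitem{BDDKLS} F.~Buekenhout, A.~Delandtsheer, J.~Doyen, P.~B. Kleidman, M.~W. Liebeck and J.~Saxl. Linear spaces with flag-transitive automorphism groups. \emph{Geom. Dedicata}, 36:89--94, 1990.

\bibitem{Cameron} P.~J. Cameron. \emph{Permutation Groups}. London Math. Soc. Student Texts 45. Cambridge University Press, 1999.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson. \emph{Atlas of Finite Groups}. Oxford University Press, 1985.

\bibitem{Delaby} R.~Delaby. Geometries admitting trialities for the symmetric and alternating groups. arXiv:2607.19230, 2026.

\bibitem{DLT} R.~Delaby, D.~Leemans and P.~Tranchida. Geometries with trialities arising from linear spaces. \emph{Algebr. Comb.}, 9(2):379--402, 2026. arXiv:2504.06025.

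\bibitem{Huber} M.~Huber. The classification of flag-transitive Steiner $3$-designs. \emph{Adv. Geom.}, 5:195--221, 2005. arXiv:math/0401350.

\bibitem{Kantor} W.~M. Kantor. Homogeneous designs and geometric lattices. \emph{J. Combin. Theory Ser. A}, 38:66--74, 1985.

\bibitem{Liang} H.~Liang, M.~Galici, Z.~Liu, F.~Martinovi\'c, A.~Montinaro and E.~Romano. $2$-designs admitting a flag-transitive automorphism group with socle $PSL(2,q)$. arXiv:2607.05067, 2026.

\bibitem{Liebeck} M.~W. Liebeck. The affine permutation groups of rank three. \emph{Proc. London Math. Soc. (3)}, 54:477--516, 1987.

\bibitem{ONan} M.~E. O'Nan. Automorphisms of unitary block designs. \emph{J. Algebra}, 20:495--511, 1972.

\bibitem{TaylorGraphs} D.~E. Taylor. Regular $2$-graphs. \emph{Proc. London Math. Soc. (3)}, 35:257--274, 1977.

\bibitem{TaylorBook} D.~E. Taylor. \emph{The Geometry of the Classical Groups}. Heldermann, Berlin, 1992.

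\bibitem{Tits} J.~Tits. Sur la trialit\'e et certains groupes qui s'en d\'eduisent. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 2:13--60, 1959.

\bibitem{Zhang} Z.~Zhang. Three-point orbits of $2$-transitive groups and their combinatorial applications. arXiv:2610.15340, 2026.

\end{thebibliography}
\end{document}
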